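# Universality in the Vibrational Spectra of Amorphous Solids with Steep Pair Potentials

Claude

*Autonomous unpublished manuscript*

## Chapter 1. Introduction

A property of a solid is universal if it does not depend on the interaction between the particles. Matharoo [1] found numerical evidence for a strong property of this kind. He computed the harmonic spectra of amorphous inherent structures, that is, local minima of the energy [2], at zero pressure. He measured the steepness of the pair potential at its minimum $r_0$ by $\phi=r_0|V'''(r_0)|/V''(r_0)$. As $\phi$ grew, the Morse and generalized Lennard-Jones densities of states appeared to approach one shape over the whole frequency range, provided attraction and repulsion both became steep. The explanation was left open, and related later studies are numerical [3,4].

Here we prove this asymptotic universality in several settings and identify the limit. It is the spectrum of *equal* springs on the contacts of a hard-sphere packing. In [1], following Rehr and Alben [5], large $\phi$ was associated with a broad spread of spring constants. We find that the spread of bond lengths shrinks faster than the well, so the spread of spring constants disappears.

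The closest earlier work concerns sticky spheres. Holmes-Cerfon, Gortler and Brenner [6] showed that the free energies of nonsingular clusters become geometric as the range vanishes. Kallus and Holmes-Cerfon [7] extended this to second-order rigid clusters. Gortler, Holmes-Cerfon and Theran [8] proved that the order of growth of the energy near a rigid framework is independent of the bond potential. These works start from a given finite contact network, and for a first-order rigid network the convergence of the Hessian is standard. Numerical continuation from such networks, however, misses some minima [9]. The approach of aggregation kinetics to a sticky limit has been observed numerically [10]. We know of no earlier theorem covering all equilibria, the basins of steepest descent, or systems of unbounded size.

We report results, all in three dimensions, on: (1) individual structures, (2) ensembles of quenched structures, and (3) bulk systems.

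Chapter 2 shows that, for any fixed number $N$ of particles, *every* equilibrium has the spectrum of a contact network, up to an error exponentially small in $\phi$. No rigidity or genericity is assumed. It also shows that steep repulsion alone is not enough.

Chapter 3 shows that the statistical weights of the networks become independent of the potential too. We prove this for rigid packings of identical particles quenched from low temperature. We also prove it for steepest descent from any fixed temperature, in a weakly confined cluster with generic diameters.

Chapter 4 gives estimates that are uniform in $N$. A bulk inherent structure has the spectrum of its contact network if and only if vanishing displacements release no extensive energy. Finally, any two steep potentials give the same density of states when the solid is relaxed while tethered to the same liquid configuration.

## Chapter 2. Universality of the Spectrum: Individual Structures

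In this chapter we fix $N$ and determine the spectrum of every equilibrium. Masses equal 1, and units are chosen so that the minimum of the potential is $V(1)=-1$. This does not affect the shape of a spectrum. We put $\kappa=V''(1)$. The two families of [1] are:

**Morse potential**, with $\phi=3\alpha$:
$$V=e^{-2\alpha(r-1)}-2e^{-\alpha(r-1)}.$$

**Generalized Lennard-Jones (GLJ) potential**, with $m>n=\alpha$ and $\phi=m+n+3$:
$$V=\frac{n\,r^{-m}-m\,r^{-n}}{m-n}.$$

We treat a larger class. A family of $C^3$ potentials on $[1/2,\infty)$, indexed by $\alpha\to\infty$, is *steep* if $V(1)=-1$, $V'(1)=0$ and, for a fixed constant $A$:

- **(P1)** $|V^{(j)}(r)|\le A\alpha^jr^{-\alpha/A}$ for $r\ge1-1/\alpha$ and $0\le j\le3$.
- **(P2)** $\alpha^2/A\le V''\le A\alpha^2(V+2)$ for $r\le1$.
- **(P3)** $V'\ge0$ for $r\ge1$, and $V'\ge A^{-1}\alpha^2(r-1)e^{-A\alpha(r-1)}$ for $1\le r\le2$.

The Morse family is steep. So is the GLJ family when $m/n$ is bounded, which includes the sequences $m-n=2,4$ of [1]. To check this, write $V=W(X)$, with $X=\alpha(r-1)$, $\rho=2$ for Morse and $X=\alpha\ln r$, $\rho=m/n$ for GLJ. With $J=\int_0^Xe^{-(\rho-1)s}ds$,
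$$W=-e^{-X}(1+J),\qquad W'=\rho e^{-X}J,\qquad W''=\rho(e^{-\rho X}-e^{-X}J).$$
The conditions follow from $Xe^{-(\rho-1)X}\le J\le X$ and $W''+(1+\rho)W'+\rho W=0$. They survive multiplication by a fixed smooth decreasing cutoff that equals 1 for $r\le2$.

A configuration $p$ is either a cluster of $N$ particles or a periodic solid with $N$ particles per cell. In the second case the cell edges are among the coordinates, and pairs are counted modulo lattice translations. A pair $e$ has length $r_e$ and direction $\hat r_e$. We admit only configurations with all $r_e\ge1/2$.

An *equilibrium* is a stationary point of $U=\sum_eV(r_e)$ with $U\le0$. A *packing* is a configuration $q$ with all $r_e\ge1$. Its *contacts* are the pairs with $r_e=1$, and their number is $M(q)$.

The Hessian $H$ is the quadratic form $\sum_{e=ij}(u_i-u_j)^Th_e(u_i-u_j)$, where
$$h_e=V''(r_e)\,\hat r_e\hat r_e^T+\frac{V'(r_e)}{r_e}\,(1-\hat r_e\hat r_e^T).$$
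The network matrix $K(q)$ is the same form with blocks $\hat r_e\hat r_e^T$ on contacts and zero elsewhere. For periodic solids these are families of Bloch matrices. Norms are then suprema, and densities of states are averages, over the wave vector.

We collect some elementary bounds. Put $x=\alpha(r-1)$, and let $c,C$ denote positive constants. We have $\kappa\asymp\alpha^2$, and $V\le0$ for $r\ge1$. Integration of (P1)–(P3) gives
$$V+1\ge c\min(x^2,1),\qquad V+1\ge cx^2\ \ (x\le0),\qquad |V'|\le C\alpha(V+2).\tag{2.1}$$
Using the bound on $V'''$ for $|x|\le1$, and (P1) or (P2) otherwise, we obtain
$$\|h_e/\kappa-\hat r_e\hat r_e^T\|\le C\left(\sqrt{V(r_e)+1}+V(r_e)+1\right).\tag{2.2}$$
At most $CNs^3$ pairs are shorter than $s$. Hence, for fixed $\eta>0$ and large $\alpha$,
$$\sum_{r_e\ge1+\eta}r_e\left(|V|+|V'|+|V''|\right)(r_e)\le Ne^{-c_\eta\alpha}.\tag{2.3}$$

Let $d$ be the Wasserstein-1 distance between the eigenvalue distributions of two such forms. By Lidskii's inequality, the summed differences of ordered eigenvalues are at most the trace norm of the difference of the matrices. Thus
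$$d\le\frac CN\sum_e\|h_e-\tilde h_e\|.\tag{2.4}$$
None of these constants depends on $N$.

The shape studied in [1] is the distribution of $\omega/\bar\omega$, where $\omega^2$ is the positive part of an eigenvalue and $\bar\omega$ is the mean frequency. Two shapes are within distance $2\sqrt d/\bar\omega$, and a contact network has $\bar\omega\ge cM/N$. So $d$ controls the shape whenever $M/N$ stays away from zero.

### All equilibria

Put the first particle at the origin, and let $\mathcal X$ be the compact set of configurations with $|p|\le R$. For uncut potentials and large $R$ this loses no equilibria. Narrowing an empty slab thicker than 1 lowers the energy to first order, so an equilibrium cluster or reduced cell has diameter at most $CN$.

**Theorem 1.** *Fix $N$, $R$ and a steep family. For all large $\alpha$ and every equilibrium $p\in\mathcal X$, there is a packing $q$ with*
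$$|p-q|+|U(p)+M(q)|+\|H(p)/\kappa-K(q)\|\le Ce^{-c\alpha}.$$
*The constants depend only on $N$, $R$ and $A$.*

By Weyl's inequality the spectra agree eigenvalue by eigenvalue. The theorem therefore controls level spacings as well as the density of states.

The difficulty is that a nearly singular network can amplify weak forces without bound, as a toggle does. The next lemma limits this effect. For one function it is a form of the Bochnak–Łojasiewicz inequality [11]. We need it uniformly over sign-compatible combinations.

**Lemma 1.** *Let $g_e$ be finitely many real polynomials vanishing at $q$. For all $p$ in some neighbourhood of $q$, and all real $f_e$ with $f_eg_e(p)\ge0$ for every $e$,*
$$\sum_ef_eg_e(p)\le2\,|p-q|\,\Big|\sum_ef_e\nabla g_e(p)\Big|.$$

*Proof.* Suppose not. The violating pairs $(p,f)$ with $|f|=1$ form a semialgebraic set with some point $(q,f^0)$ in its closure. The curve selection lemma [12, Prop. 8.1.13] gives an analytic curve $(p(t),f(t))$ that starts there and lies in the set for small $t>0$.

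Let $p(t)-q$ vanish to order $\nu$, so that $t|\dot p|=(\nu+o(1))|p-q|$. Each $g_e(p(t))$ vanishes identically or to some order $\nu_e\ge\nu$. In the latter case $t\dot g_e=(\nu_e+o(1))g_e$. Since every term $f_eg_e$ is nonnegative,
$$(\nu-o(1))\sum_ef_eg_e\le t\dot p\cdot\sum_ef_e\nabla g_e\le(\nu+o(1))\,|p-q|\,\Big|\sum_ef_e\nabla g_e\Big|.$$
This contradicts the violation for small $t$. ∎

*Proof of Theorem 1.* The negative terms of $U$ sum to at least $-CN$. So $U\le0$ and (2.1) give $r_e\ge1-C/\alpha$ for all $e$. Put $g_e=(r_e^2-1)/2$, which is a polynomial in $p$.

Each packing $q_0\in\mathcal X$ has a neighbourhood on which Lemma 1 holds for its contacts, these stay shorter than 2, and all other pairs stay bounded away from length 1. By compactness, finitely many such neighbourhoods contain every equilibrium once $\alpha$ is large. Suppose $p$ lies in that of $q_0$.

The numbers $f_e=V'(r_e)/r_e$ satisfy $f_eg_e\ge0$. By stationarity and (2.3), the sum of $f_e\nabla g_e$ over the contacts of $q_0$ is $O(e^{-c_1\alpha})$. Lemma 1 then gives $(r_e-1)V'(r_e)\le Ce^{-c_1\alpha}$ for each of them. By (P2) and (P3),
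$$x_e^2\,e^{-A\max(x_e,0)}\le Ce^{-c_1\alpha}.$$
Hence either $|x_e|\le Ce^{-c_1\alpha/4}$ or $r_e\ge1+c_1/(2A)$.

Let $B$ be the set of pairs of the first kind. The common zero set $Z_B$ of the $g_e$, $e\in B$, contains $q_0$. Łojasiewicz's inequality [12, Cor. 2.6.7] gives $\theta>0$ such that, on bounded sets,
$$\operatorname{dist}(p,Z_B)\le C\max_{e\in B}|g_e(p)|^\theta.$$
Only finitely many sets $B$ occur. So the nearest point $q\in Z_B$ is exponentially close to $p$. Pairs outside $B$ remain longer than 1, and therefore $q$ is a packing with contact set exactly $B$. Summing over pairs with (P1), (2.2) and (2.3) gives the other two bounds. ∎

### Steep repulsion alone

**Proposition 1.** *In the GLJ family let $m\to\infty$ with $n$ fixed, so that $\phi\to\infty$. The five-particle bipyramid has a limiting spectral shape that is different for every $n$ and never equals that of its contact network.*

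*Proof.* Use the nine bond lengths $r_e=1+y_e/m$ as coordinates. At unit lengths the apex distance is $D=\sqrt{8/3}$. Its derivative $D_e$ is $2/(3D)$ for a lateral bond and $-4/(9D)$ for an equatorial bond. Up to additive constants, $mU$ converges locally in $C^2$ to
$$n\sum_e\left(y_e+e^{-y_e}+D^{-n-1}D_e\,y_e\right).$$
This function is strictly convex, and $V''(r_e)/\kappa\to e^{-y_e}$. At its minimum the lateral and equatorial spring constants are
$$k_1=1+\tfrac23D^{-n-2},\qquad k_2=1-\tfrac49D^{-n-2}.$$
All other contributions to $H/\kappa$ vanish in the limit.

The bond gradients are independent, so the product of the nine nonzero eigenvalues is a geometric constant times $k_1^6k_2^3$. Their sum is $12k_1+6k_2$. The product divided by the ninth power of the sum depends only on the shape. It is proportional to $t^3/(2+t)^9$ with $t=k_2/k_1$, which increases strictly on $(0,1]$. Finally, $t<1$ and $t$ increases strictly with $n$. ∎

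## Chapter 3. Universality of the Spectrum: Quenched Ensembles

In this chapter we ask whether two potentials also choose among the contact networks with the same probabilities. The number of particles is still fixed.

### Cold parents

A packing $q$ in the interior of $\mathcal X$ is *rigid* if every nearby configuration that keeps its contacts is a rotation of it. It may be singular to any order. Let $\mathcal N_q$ be a thin closed tube around the rotations of $q$. We take it so thin that no other configuration in it keeps all these contacts, and no other pair reaches length 1.

By a *quench* we mean any measurable rule that follows a continuous path of non-increasing energy to an equilibrium.

**Theorem 2.** *Let $\alpha\to\infty$ with $\beta/\ln\alpha\to\infty$ and $\ln\beta=o(\alpha)$. Sample $\mathcal X$ with weight $e^{-\beta U}dp$ and quench. For a rigid packing $q$, the starting points that end in $\mathcal N_q$ have total weight*
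$$(1+o(1))\,c_q\,e^{\beta M(q)}(\beta\kappa)^{-\nu_q}(\ln\beta\kappa)^{\mu_q},$$
*where $c_q>0$, $\nu_q$ and $\mu_q$ depend only on $q$.*

*Condition on ending near one of any given finite set of rigid packings with equal contact numbers. The law of the spectrum of $H/\kappa$ then has a limit that is independent of the steep family, of $\beta$ and of the quench.*

The conditioning corresponds to the selection of an energy band in [1]. For second-order rigid clusters the partition function was computed in [7].

*Proof.* Put $M=M(q)$ and $\Gamma=\frac12\sum g_e^2$, summed over the contacts of $q$. We use a standard consequence of resolution of singularities [13, Ch. 7]. Suppose a nonconstant analytic $\Gamma\ge0$ has zeros in a compact domain, all in its interior. Then, as $s\to\infty$,
$$I(s)=\int e^{-s\Gamma}dp\sim c\,s^{-\nu}(\ln s)^\mu,\qquad c>0.$$
We apply this on $\mathcal N_q$.

On the boundary of the tube some contact length differs from 1 by a fixed amount, so $U\ge-M+1-o(1)$ there. A quench can therefore enter or leave the tube only if it starts above $-M+\frac12$. Such starting points have weight at most $Ce^{\beta(M-1/2)}$.

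Fix a small $\varepsilon$. On the part of the tube where some contact has $|x_e|>\varepsilon$, both $U+M$ and $\kappa\Gamma$ exceed $c\varepsilon^2$. On the rest, (P1) and (2.3) give
$$U+M=(1+O(\varepsilon))\,\kappa\Gamma+O(e^{-c\alpha}).$$
Now $\beta e^{-c\alpha}\to0$, and $e^{-c\varepsilon^2\beta}$ is smaller than every power of $\beta\kappa$. So the required weight lies between the two values $(1+o(1))e^{\beta M}I((1\pm C\varepsilon)\beta\kappa)$. Letting $\varepsilon\to0$ proves the formula.

The conditional weights concentrate on the packings with least $\nu_q$ and, among these, greatest $\mu_q$, in proportion to $c_q$. With conditional probability tending to 1 the final energy is below $-M+\frac12$. The packing supplied by Theorem 1 then has all $M$ contacts, so it is a rotation of $q$. ∎

### Hot parents

At a fixed parent temperature the weights depend on the basins of steepest descent far from their minima. To control these we make two generic perturbations of a cluster, each as small as we please. Each pair is given a diameter $\sigma_e$, and a weak trap is added:
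$$E(p)=\sum_eV(s_e)+\Phi(p),\qquad s_e=r_e/\sigma_e,\qquad \Phi=\tfrac\zeta2|p-z|^2.$$
Here $p,z\in\mathbb R^{3N}$ and $\zeta>0$. Packings and contacts now refer to $s_e$. The matrix $K$ has spring constants $\sigma_e^{-2}$, and $H$ is the Hessian of $E$. Generic sizes were used to remove self-stresses of sticky discs in [14].

**Theorem 3.** *For almost every $(\sigma,z)$ and almost every starting point $y$ with all $s_e>1$, there is a packing $Q(y)$ with the following property. For every steep family, the solution of $\dot p_\alpha=-\nabla E(p_\alpha)$, $p_\alpha(0)=y$, satisfies*
$$\lim_{\alpha\to\infty}\ \limsup_{t\to\infty}\Big(|p_\alpha(t)-Q(y)|+\|H(p_\alpha(t))/\kappa-K(Q(y))\|\Big)=0.$$

At any fixed temperature the Gibbs measure converges in total variation to the trapped hard-sphere measure, by dominated convergence. Hence the joint law of all the quenched frequencies has a limit that is independent of the potential.

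*Proof. Step 1: generic parameters.* Let $Z_B=\{s_e=1\text{ for }e\in B\}$. By Sard's theorem, for almost every $\sigma$ the gradients $\nabla s_e$, $e\in B$, are independent on $Z_B$ for every $B$.

For almost every $z$, all critical points of $\Phi|_{Z_B}$ are nondegenerate [15, Thm. 6.6]. For almost every $z$, none of them has a further contact $e$. Indeed, that would place $z$ in a normal space of $Z_B$ at a point of $Z_{B\cup e}$, and these spaces sweep out a set of dimension at most $3N-1$.

*Step 2: the sticky flow.* Let $v_B$ be the projection of $-\nabla\Phi$ onto the tangent space of $Z_B$. Follow $v_B$ until a new pair touches, add that pair to $B$, and continue. Call a starting point *good* if contacts form one at a time and at nonzero speed, and the last stage converges to a nondegenerate minimum of $\Phi$ on its manifold.

Almost every packing in $Z_B$ is good, by downward induction on $|B|$:

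- A trajectory that makes no new contact converges to a critical point. The stable manifolds of the non-minima are null sets.
- A trajectory that reaches $w\in Z_{B\cup e}$ at time $t$ starts at the image of $(w,t)$ under the backward flow. This is a smooth map between manifolds of equal dimension. Tangential arrivals give critical values, which form a null set.
- Points $w$ that have another contact or are not good form a null set. The corresponding starting points are therefore null as well.

For good $y$, let $Q(y)$ be the end point of the flow started with $B=\emptyset$. It does not involve $V$.

*Step 3: compactness.* Since $E$ decreases, $p_\alpha$ is bounded, all $s_e\ge1-C/\alpha$, and $\int_0^\infty|\dot p_\alpha|^2dt\le C$. Thus $p_\alpha$ is equicontinuous and stays near a compact set of packings. Contact gradients are independent there, so the forces $f_e=V'(s_e)$ satisfy
$$|f_e|\le C(1+|\dot p_\alpha|).\tag{3.1}$$
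Along a subsequence, $p_\alpha\to p$ locally uniformly, $f_e\rightharpoonup\bar f_e$ in $L^2_{\rm loc}$, and $f_e/\alpha\to0$ at almost every time. Call those times *regular*. Each $p(t)$ is a packing, and
$$\dot p=-\nabla\Phi-\sum_e\bar f_e\nabla s_e,\qquad \bar f_e=0\ \text{ where }s_e>1.\tag{3.2}$$

Put $x_e=\alpha(s_e-1)$. At a regular time, (P2) and (P3) show that each pair is either *bound*, with $x_e=o(1)$, or *free*, with $1/x_e=o(1)$. So $E$ equals $\Phi$ minus the number of bound pairs, up to $o(1)$.

While some $x_e$ crosses the interval $[1,2]$, we have $|\nabla E|=|\dot p_\alpha|\ge c\alpha$ by (P3) and (3.1). The path has length at least $c/\alpha$. Each crossing therefore lowers $E$ by a fixed amount. Since $\Phi(p_\alpha(t))$ is equicontinuous, we conclude:

(∗) Between two sufficiently close regular times, either there is no crossing or the number of bound pairs increases.

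*Step 4: identification of the limit.* Suppose the pairs of $B$ are bound and $p$ has no other contact. Until $p$ makes another contact the number of bound pairs cannot increase. By (∗) they all stay bound, and (3.2) gives $\dot p=v_B$.

Let the next contact $e$ form at time $t_*$. Take regular times just before and just after $t_*$, and suppose that for infinitely many $\alpha$ there is no crossing between them. Then $B$ stays bound and $f_e\ge0$. Projecting (3.2) onto the tangent space of $Z_B$ gives
$$\dot s_e\le\nabla s_e\cdot v_B<0.$$
This would make $s_e<1$ after $t_*$, which is impossible.

By (∗), all pairs of $B\cup e$ are therefore bound at regular times arbitrarily soon after $t_*$. By induction, $p$ is the sticky flow.

*Step 5: long times.* Let $B$ be the final contact set. In a small ball about $Q=Q(y)$,
$$E+|B|=\Phi+\sum_{e\in B}(V(s_e)+1)+o(1).$$
On its boundary this exceeds $\Phi(Q)$ by a fixed amount. Near $Z_B$ that follows from the strictness of the minimum. Away from $Z_B$ one term of the sum is at least $1-o(1)$.

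At a late regular time, $p_\alpha$ is inside the ball and $E+|B|$ is as close to $\Phi(Q)$ as we wish. Hence $p_\alpha$ never leaves the ball. The ball can be taken arbitrarily small, so the sum over $B$ is arbitrarily small from then on. Estimates (2.2) and (2.3) give the claim for $H$. Every subsequence leads to the same $Q$, which completes the proof. ∎

## Chapter 4. Universality of the Density of States: Bulk Systems

In this chapter $N$ may grow arbitrarily fast with $\alpha$, and the particles are again identical. We address two questions: (1) Which large structures have the spectrum of their contact network? (2) Do two potentials produce the same spectrum from the same liquid?

We make two standing assumptions. For periodic solids the shortest period tends to infinity. Overlaps are limited to $r_e\ge1-\alpha^{-1/2}$, which still allows compression by $\sqrt\alpha$ well widths.

Call a pair *short* if $r_e<1+\eta$. Let $M_\eta$ be the number of short pairs, and $K_\eta$ the matrix of unit springs on them. The stored energy per particle is
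$$S_\eta=\frac1N\sum_{e\ \rm short}(V(r_e)+1)\ge0.$$
By (2.2)–(2.4) and the Cauchy–Schwarz inequality,
$$U=-M_\eta+NS_\eta+N\,o(1),\tag{4.1}$$
$$d(H/\kappa,K_\eta)\le C\left(\sqrt{S_\eta}+S_\eta\right)+o(1).\tag{4.2}$$
Here $o(1)\to0$ as $\alpha\to\infty$ at fixed $\eta$, uniformly in $N$.

### A necessary and sufficient condition

A *$\delta$-move* displaces each particle by at most $\delta$ and then dilates the system by a factor in $[1,1+\delta]$. Let $\Delta_\delta$ be the largest energy per particle that a $\delta$-move can release.

The next lemma shows that such a move can make nearly all short pairs into exact contacts. It compares volume with surface, as in Griffith's theory of fracture [16].

**Lemma 2.** *For each $\delta\in(0,1/10)$ there are $\eta\in(0,\delta)$ and $L$, independent of $N$, with the following property. Let $p$ have all $r_e\ge1-\eta$ and no period shorter than $L$. Some $\delta$-move carries $p$ to a packing in which all but $\delta N$ of the short pairs of $p$ are contacts.*

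*Proof.* Choose a periodic set of centres that are at least $L$ apart and within $L$ of every point. If $p$ is periodic, give this set the periods of $p$. Its Voronoi cells divide the particles into blocks.

Each cell is convex and contains a ball of radius $L/2$. So at most a fraction $12/L$ of it lies within distance 2 of its boundary. Averaging over translations of the centres, we find one that cuts at most $CN/L$ short pairs. Fix $L$ so that this is at most $\delta N$.

Put $\gamma=\delta^2/100$. For small enough $\eta\le\gamma$, each block can be made into a packing in which all its short pairs touch, by moving each particle at most $\gamma$. Otherwise take counterexamples with $\eta\to0$. They have bounded size. A subsequence therefore converges, with a fixed number of particles and a fixed set of short pairs. Its limit is a packing of the required kind, a contradiction.

Adjust every block in this way, and translate the block with centre $X$ by $\delta X/(2L)$. The result is a $\delta$-move with dilation factor $1+\delta/(2L)$.

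If $p_i$ and $p_j$ lie in the cells of different centres $X$ and $Y$, then $(p_i-p_j)\cdot(X-Y)\ge0$. Their new distance is therefore at least
$$\sqrt{(1-\eta)^2+\delta^2/4}-2\gamma>1.\qquad∎$$

**Theorem 4.** *For any steep family and any sequence of configurations obeying the standing assumptions, consider the statements*

(a) $\lim_{\delta\to0}\limsup_{\alpha\to\infty}\Delta_\delta=0$,

(b) $\lim_{\eta\to0}\limsup_{\alpha\to\infty}S_\eta=0$,

(c) $\lim_{\eta\to0}\limsup_{\alpha\to\infty}d(H/\kappa,K_\eta)=0$.

*Then (a) and (b) are equivalent and imply (c). For Morse or GLJ equilibria, with or without cutoff, all three are equivalent.*

In particular, (c) holds for inherent structures that are minimal among $\delta$-moves for some fixed $\delta$, however small.

*Proof.* The packing of Lemma 2 has energy at most $-M_\eta+\delta N$. By (4.1),
$$S_\eta\le\Delta_\delta+\delta+o(1).$$
Since $S_\eta$ increases with $\eta$, (a) implies (b).

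If $\delta\le\eta/4$, pairs that were not short remain at least $1+\eta/2$ long after a $\delta$-move. The new energy is then at least $-M_\eta-N\,o(1)$. So $\Delta_\delta\le S_\eta+o(1)$, and (b) implies (a). By (4.2), (b) implies (c).

For the converse we use the identities
$$V''+3\alpha V'+\kappa V=0\ \ \text{(Morse)},\qquad r^2V''+(m+n+1)rV'+\kappa V=0\ \ \text{(GLJ)}.$$
Let $a$ be $3\alpha$ or $m+n+1$. With (2.1) they give, for a short pair and large $\alpha$,
$$\operatorname{tr}h_e/\kappa=-V-(a/\kappa)\,rV'+O(\eta)(V+2).$$
Stationarity under dilation gives $\sum_er_eV'(r_e)=0$, and (2.3) controls the pairs that are not short. Hence
$$\frac1N\sum_e\operatorname{tr}h_e/\kappa=\frac{M_\eta}N-S_\eta+O(\eta)(1+S_\eta)+o(1).$$
The mean eigenvalue of $H/\kappa$ is $2/3$ of the left side, and that of $K_\eta$ is $2M_\eta/(3N)$. The difference of the means is at most $d$. For small $\eta$ we get $d\ge S_\eta/2-C\eta-o(1)$, so (c) implies (b). ∎

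Local minimality alone does not imply (a), so the condition cannot be dropped.

**Proposition 2.** *For cut-off Morse or GLJ potentials there is a sequence of periodic inherent structures, obeying the standing assumptions, for which (a), (b) and (c) fail.*

*Proof.* The helix of face-sharing tetrahedra has unit bonds between particles whose indices differ by at most 3. It rises by $1/\sqrt{10}$ and turns by $\vartheta=\arccos(-2/3)$ per particle. Other distances are thus at least $4/\sqrt{10}>1$.

Since $\vartheta/\pi$ is irrational, we can take $N\to\infty$ with $N\vartheta=2\pi l+\tau$, where $l$ is an integer and $0\ne\tau\to0$. Fix a small $\varepsilon$ and let $\alpha=\lceil\varepsilon N/|\tau|\rceil$. Repeat the chain transversely with periods $10N$, so that the copies do not interact.

Any $N$-periodic bond lengths $1+y_e$ near 1 determine a chain with a screw symmetry. The chain is periodic exactly when the rotation part $\mathcal R(y)$ of this symmetry is the identity. This rotation is a product of $N$ factors, and each $y_e$ enters only a bounded number of them. So $|\partial_e\mathcal R|\le C$.

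On the bonds, replace $V$ by a convex $V_*$ that has $V_*''\asymp\alpha^2$ and equals $V$ for $|x|\le c$. Minimize the energy over periodic chains with $\sum|y_e|\le c'$. Here $c'$ is small enough to keep the other distances above 1.2. The helix with angle $2\pi l/N$ is a competitor, so the minimizer has $\sum x_e^2\le CN\varepsilon^2$. Hence $\sum|y_e|\le C|\tau|<c'$.

Changing the six bonds across any cut can rotate one half of the chain about any axis. So their vectors $\partial_e\mathcal R$ span $\mathbb R^3$, with uniform bounds. The Lagrange condition therefore holds:
$$V_*'(1+y_e)=\mathbf m\cdot\partial_e\mathcal R+o(1).$$
At the least strained cut it gives $|\mathbf m|\le C\alpha\varepsilon$. It then gives $|x_e|\le C\varepsilon$ for every bond. For small $\varepsilon$ the chain is thus a local minimum of the true energy.

Finally $|\tau|\le C\sum|y_e|$, because $\mathcal R(0)$ is a rotation by $\tau$. So the mean of $|x_e|$ is at least $c\varepsilon$, and $S_\eta\ge c\varepsilon^2$ for large $\alpha$. Theorem 4 completes the proof. ∎

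### Two potentials and one liquid

We now describe a preparation that needs no stability hypothesis. It is the zero-temperature form of the construction of Franz and Parisi [17].

Let $y$ be any packing, for example a snapshot of the hard-sphere liquid. A *state* is a configuration $p=\ell(y+u)$, with scale factor $\ell\ge1/2$ and displacements $u_i$, that obeys the overlap bound. For fixed $\zeta>0$ we minimize
$$F=U+\Theta,\qquad\Theta=\zeta\Big(\sum_i|u_i|^2+N(\ln\ell)^2\Big).$$

Nearly degenerate minima may coexist. We break ties in the usual way, with a weak random field. Choose a sequence $\psi_j$ that is dense, locally uniformly, among the 1-Lipschitz functions with $|\psi|\le1/2$. Let $\langle\psi\rangle_p$ be the mean of $\psi$ over the eigenvalues of $H(p)/\kappa$. We add to $F$ the term
$$N\xi\sum_{j\ge1}2^{-j}b_j\langle\psi_j\rangle_p,\tag{4.3}$$
where the $b_j$ are independent and uniform on $[-1,1]$. A tilde marks quantities belonging to a second potential.

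**Theorem 5.** *Take any two steep families and $\xi\in(0,1)$. There are $\alpha_0$ and $L$ such that the following hold for all $\alpha,\tilde\alpha\ge\alpha_0$, all $N$, and every parent $y$ with no period shorter than $L$.*

*(i) For every state $p$ with $F(p)\le\min F+\xi N$ there is a state $q$ with*
$$\tilde F(q)\le F(p)+\xi^2N,\qquad d\big(H(p)/\kappa,\tilde H(q)/\tilde\kappa\big)\le C\sqrt\xi.$$

*(ii) Let $p$ and $\tilde p$ be minimizers for the two potentials in the same field (4.3). Then*
$$\mathbb E_b\,d\big(H(p)/\kappa,\tilde H(\tilde p)/\tilde\kappa\big)\le\epsilon(\xi),$$
*where $\epsilon(\xi)\to0$ as $\xi\to0$. Neither $C$ nor $\epsilon$ depends on $N$ or $y$.*

*Proof.* (i) We have $\min F\le U(y)\le0$ and $U\ge-CN$. So any state $p$ with $F(p)\le2N$ has $\Theta\le CN$. Apply Lemma 2 to it, obtaining a packing $q$. This changes $\Theta$ by at most $C\delta N$. For large $\alpha$, (4.1) gives
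$$\max\big(F(q),\tilde F(q)\big)\le F(p)-NS_\eta(p)+C\delta N.\tag{4.4}$$
The same holds with the potentials exchanged. Applied to minimizers, it shows that $|\min F-\min\tilde F|\le C\delta N$.

Now let $p$ be as in (i). By (4.4), $S_\eta(p)\le\xi+C\delta$, and $\tilde F(q)$ is within $(\xi+C\delta)N$ of its minimum. Applying (4.4) to $q$ and the second potential gives $\tilde S_\eta(q)\le\xi+C\delta$. Comparing (4.1) for the two states then yields
$$M_\eta(q)\le M_\eta(p)+(2\xi+C\delta)N.$$

All but $\delta N$ short pairs of $p$ remain short in $q$. So the two sets of short pairs differ in at most $C(\xi+\delta)N$ elements, and the common pairs have turned by at most $C\delta$. By (2.4),
$$d(K_\eta(p),K_\eta(q))\le C(\xi+\delta).$$
Take $\delta=c\xi^2$ and apply (4.2) to both states.

(ii) The term (4.3) is at most $\xi N/2$ in size, so (i) applies to $p$ and, with the roles exchanged, to $\tilde p$. The two minimum values per particle in the field therefore differ by at most $\chi=C\xi^{3/2}$.

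Regard these values as functions of $t=\xi2^{-j}b_j$, with the other $b_i$ fixed. The variable $t$ ranges over an interval of length $w=2^{1-j}\xi$. Both functions are minima of affine functions, hence concave. Almost everywhere their slopes are $\langle\psi_j\rangle_p$ and $\langle\psi_j\rangle_{\tilde p}$, which lie in $[-\frac12,\frac12]$.

By monotonicity, each slope differs from its difference quotient of step $h$ by at most $Ch/w$ on average. The two difference quotients differ by at most $2\chi/h$. Choosing $h=\sqrt{\chi w}$ gives
$$\mathbb E_b\big|\langle\psi_j\rangle_p-\langle\psi_j\rangle_{\tilde p}\big|\le C\,2^{j/2}\xi^{1/4}.\tag{4.5}$$
The bound is trivial if this $h$ exceeds $w$.

By (4.2), both spectra are within $C\sqrt\xi$ of spectra supported in a fixed bounded interval. On that interval $d$ is a supremum over a compact family of Lipschitz test functions. Finitely many $\psi_j$, multiplied by a fixed constant, approximate this family to any accuracy. So (4.5) proves (ii). ∎

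The density of states thus becomes independent of the potential over the entire spectrum, uniformly in the size of the system.

Some questions remain open. For exactly identical particles quenched from a hot liquid at zero pressure, as in [1], Theorem 1 identifies every possible limiting spectrum at fixed $N$, but we have not proved that their weights converge. Our thresholds for $\alpha$ are not explicit, so we cannot say whether the values simulated in [1] are already asymptotic. We also obtain no closed formula for the common shape, which may depend on how the solid is prepared.
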